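# A SHORT PROOF OF POSTERIOR CONSISTENCY FOR MIXTURE HAZARDS

Claude

*Autonomous unpublished manuscript*

Kernel mixtures of completely random measures are standard priors for a hazard rate. De Blasi, Peccati and Prünster gave a general criterion for their weak consistency under right-censoring. We give a short proof of that criterion. The Harris inequality cancels from Bayes' formula the part of the prior that acts only after a fixed time, and what remains is handled by the law of large numbers and a binomial test. The proof uses fewer assumptions than the original statement and yields an explicit exponential rate. It also covers cases, allowed by that statement, in which the Kullback–Leibler support condition fails.

**1. Introduction.** Since the work of Dykstra and Laud [5] and Lo and Weng [11], random hazard rates have often been built by smoothing a completely random measure with a kernel. The general consistency theorem for these priors is Theorem 2 of De Blasi, Peccati and Prünster [1], and it is the result reproved here. We describe the model first, and then compare the existing argument with ours.

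1.1. *The mixture hazard model.* Let $\mathbb R^+=(0,\infty)$ and let $\tilde N$ be a Poisson random measure on $\mathbb R^+\times\mathbb R^+$, defined on a complete probability space $(\Omega,\mathscr F,\mathbb P)$, with $\sigma$-finite intensity $\nu(dv,dx)=\rho(dv|x)\lambda(dx)$. The associated completely random measure $\tilde\mu(dx)=\int v\,\tilde N(dv,dx)$ is assumed to be boundedly finite. The random hazard and cumulative hazard are

$$
\tilde h(t)=\int_{\mathbb R^+}k(t,x)\,\tilde\mu(dx),\qquad \tilde H(t)=\int_0^t\tilde h(s)\,ds, \tag{1}
$$

where, for fixed $\tau,\kappa>0$, $k$ is one of the following:

- the Dykstra–Laud (DL) kernel $\mathbb I_{(x\le t)}$;
- the rectangular kernel $\mathbb I_{(|t-x|\le\tau)}$;
- the Ornstein–Uhlenbeck (OU) kernel $\sqrt{2\kappa}\,e^{-\kappa(t-x)}\mathbb I_{(x\le t)}$;
- the exponential kernel $x^{-1}e^{-t/x}$.

We keep the standing assumptions of [1]: $\lambda$ has full support, $\rho(\mathbb R^+|x)=\infty$ for $\lambda$-a.e. $x$, $\mathbb E[\tilde H(t)]<\infty$ for all $t$, and $\tilde H(\infty)=\infty$ a.s. In particular, $\tilde\mu$ a.s. charges every nondegenerate interval, so $\tilde h>0$ on $\mathbb R^+$. The prior law of $\tilde h$, and that of the density $\tilde he^{-\tilde H}$, is denoted by $\Pi$.

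The lifetimes $Y_i$ are i.i.d. with density $f_0$, hazard $h_0$ and survival function $S_0$. The censoring times $C_i\in(0,\infty]$ are i.i.d., independent of the lifetimes, with survival function $S_c$. One observes $Z_i=Y_i\wedge C_i$ and $\Delta_i=\mathbb I_{(Y_i\le C_i)}$. We write $P_0$ and $E_0$ for the law of the data and its expectation, and reserve $\mathbb P$ and $\mathbb E$ for integration over the prior with the data held fixed. The posterior given $n$ observations is $\Pi_n$.

1.2. *Posterior consistency.* The prior is *weakly consistent* at $f_0$ if $\Pi_n(\mathscr U)\to1$ a.s.-$P_0$ for every weak neighborhood $\mathscr U$ of $f_0$. Drăghici and Ramamoorthi [4] treated the DL kernel with an extended gamma measure and bounded $h_0$. The criterion of [1] covers all four kernels. It has recently been applied to competing risks in [2], and we know of no other proof of it. Contraction rates on a finite time horizon are studied in [3].

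The argument in [1] sets out to verify the Kullback–Leibler condition of Schwartz [14] for the censored observations, and returns to the lifetime law by the inversion theorem of Peterson [12]. It needs estimates of $\log(h_0/\tilde h)$ on the whole half-line, including a separate analysis of the case $h_0(0)=0$ by regular variation.

Our proof rests instead on one finite-sample inequality, which bounds the posterior in terms of the likelihood of the data censored at a fixed time. Schwartz's theorem, the inversion theorem, regular variation and the distinction of cases for $h_0(0)$ are all dispensed with.

Several ingredients are borrowed. The exponential tilting of $\tilde N$ is the one in the posterior calculus of James [8]. The use of a test for the numerator of Bayes' formula and of Jensen's inequality for the denominator comes from the classical theory initiated in [14]. The correlation inequality is due to Harris [6], and we use it in the form given by Last and Penrose [10]. Other ways of doing without the Kullback–Leibler condition, in other models, appear in [9, 13]. The contribution of this paper is the cancellation in Proposition 1 and its use for mixture hazards.

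1.3. *Outline.* Section 2 states the posterior inequality. Section 3 states the consistency theorem and compares it with [1]. Section 4 comments on the scope of the method. All proofs are in the Appendix.

**2. A bound for the posterior distribution.** For a function $h\ge0$ and a time $M>0$, put

$$
\Lambda_n(h)=\sum_{i=1}^n\int_0^{Z_i}h,\qquad D=\{i\le n:\Delta_i=1\},
$$

$$
L_n(h)=e^{-\Lambda_n(h)}\prod_{i\in D}h(Z_i),\qquad
L_n^M(h)=e^{-\Lambda_n(h\mathbb I_{(0,M]})}\prod_{i\in D:\,Z_i\le M}h(Z_i).
$$

When the lifetimes have hazard $h$, the likelihood $L_n(h)$ is the density of the data with respect to a measure that depends only on the censoring law. Likewise, $L_n^M(h)$ is the density of the data obtained on replacing each $C_i$ by $C_i\wedge M$.

Let $\mathbb P_n^*$ be the probability whose density with respect to $\mathbb P$ is proportional to $e^{-\Lambda_n(\tilde h)}$. Under $\mathbb P_n^*$, $\tilde N$ is again a Poisson random measure (Appendix A.1), and Bayes' formula becomes

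$$
\Pi_n(A)=\frac{\mathbb E_n^*[\mathbb I_A(\tilde h)\prod_{i\in D}\tilde h(Z_i)]}{\mathbb E_n^*[\prod_{i\in D}\tilde h(Z_i)]}. \tag{2}
$$

The denominator is positive. It is finite a.s.-$P_0$, since $\mathbb E[L_n(\tilde h)]$ is the marginal density of the data, and we consider only such data. An independent prior on the censoring law would leave (2) unchanged.

The four kernels share one feature: $k(\cdot,x)$ vanishes before an onset time $\alpha(x)$ and is nonincreasing from that time on. Here $\alpha(x)=x$ for the DL and OU kernels, $\alpha(x)=x-\tau$ for the rectangular kernel, and $\alpha(x)=0$ for the exponential kernel. Define

$$
g_M(t)=\int_{\{\alpha(x)\le M\}}k(t,x)\,\tilde\mu(dx).
$$

Then $g_M\le\tilde h$, $g_M$ increases with $M$, and

$$
g_M=\tilde h\ \text{ on }(0,M],\qquad g_M\ \text{ is nonincreasing on }[M,\infty). \tag{3}
$$

The processes $g_M$ and $\tilde h-g_M$ are built from disjoint parts of $\tilde N$, so they are independent under both $\mathbb P$ and $\mathbb P_n^*$. Also, $g_M$ vanishes outside $J_M$, where $J_M=(0,M+2\tau]$ for the rectangular kernel and $J_M=\mathbb R^+$ otherwise.

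Finally, for a deterministic function $w$, let $G_n(w)$ be the event that $\tilde h(Z_i)\ge w(Z_i)$ for all $i\le n$.

PROPOSITION 1. *Let $A$ be a measurable set of hazards determined by their restrictions to $(0,M]$. Let $w$ be positive and finite on $J_M$ and zero elsewhere, with $\mathbb P(G_n(w))>0$. Then*

$$
\Pi_n(A)\le\frac{\mathbb E[\mathbb I_A(\tilde h)L_n^M(\tilde h)]\;\prod_{i\in D}q(Z_i)}{c_n\,\mathbb P_n^*(G_n(w))}, \tag{4}
$$

*where $c_n=\mathbb E[e^{-\Lambda_n(g_M)}]$ and*

$$
q(t)=\begin{cases}1/w(t),& t\le M,\\ 1\vee[(t-M)w(t)]^{-1},& t\in J_M,\ t>M,\\ 1,& t\notin J_M.\end{cases}
$$

**3. Consistency.** The criterion follows from (4) by choosing $w$ close to $h_0$ and taking $M$ large.

THEOREM 2. *Let $\tilde h$ be given by (1) with any of the four kernels, and let $S_c(t)>0$ for all $t$. Assume that:*

(i) *$E_0[Z_1]<\infty$;*

(ii) *for some $r>0$, $\liminf_{t\downarrow0}\tilde h(t)/t^r=\infty$ a.s.;*

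(iii) *$\Pi\{h:\sup_{0<t\le T}|h(t)-h_0(t)|<\delta\}>0$ for all $T,\delta\in\mathbb R^+$.*

*Then $\Pi$ is weakly consistent at $f_0$. Moreover, writing $S_h$ for the survival function with hazard $h$, for all $s,\eta>0$,*

$$
\limsup_{n\to\infty}\frac1n\log\Pi_n\{h:|S_h(s)-S_0(s)|>\eta\}\le-2\eta^2S_c(s)^2\qquad\text{a.s.-}P_0. \tag{5}
$$

This contains Theorem 2 of [1]. Conditions (ii) and (iii) are the same as there. In place of (i), that theorem assumes that $f_0$ is strictly positive and that $\int\max\{\mathbb E[\tilde H(t)],t\}f_0(t)\,dt<\infty$, which implies (i) because $Z_1\le Y_1$. It also requires an absolutely continuous censoring law with full support, which implies $S_c>0$. Complete data correspond here to $C_i=\infty$.

The next result is not needed for Theorem 2. It shows that the criterion of [1] cannot be obtained in its stated generality by verifying the Kullback–Leibler condition.

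PROPOSITION 3. *For every censoring law allowed in Theorem 2 of [1], there are a DL mixture prior and a density $f_0$ satisfying all the hypotheses of that theorem, such that the Kullback–Leibler divergence from the true law of $(Z_1,\Delta_1)$ to its law under $h$ is infinite for $\Pi$-almost every $h$.*

In this example, $\int_T^\infty\log(h_0)f_0S_c=\infty$ for every $T$, whereas the estimate following display (42) of [1] takes this integral to vanish as $T\to\infty$. Theorem 2 shows that the conclusion of [1] is nevertheless correct.

**4. Concluding remarks.** The kernel enters the proof only through the onset property of Section 2 and the crude lower bound in Lemma 4(a) below. The argument therefore applies to any kernel with these two properties. As in Theorem 2 of [1], the kernel is fixed. We make no claim about the random bandwidth extension or the central limit theorems in that paper.

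## APPENDIX: BACKGROUND AND PROOFS

### A.1. Poisson random measures.

We use three standard facts. In the first two, $\xi\ge0$ is measurable and $\tilde N(\xi)=\int\xi\,d\tilde N$ is a.s. finite.

*Tilting.* Under the probability with density proportional to $e^{-\tilde N(\xi)}$, $\tilde N$ is Poisson with intensity $e^{-\xi}\nu$. Indeed, its Laplace functional at $\zeta\ge0$ is

$$
\mathbb E[e^{-\tilde N(\xi+\zeta)}]\big/\mathbb E[e^{-\tilde N(\xi)}]=\exp\Big\{-\int(1-e^{-\zeta})e^{-\xi}\,d\nu\Big\}.
$$

This applies to $\Lambda_n(\tilde h)$, which has the form $\tilde N(\xi)$.

*Small values.* For every $\varepsilon>0$, $\mathbb P\{\tilde N(\xi)<\varepsilon\}>0$. Indeed, the contribution of the points with $\xi\le b$ tends a.s. to zero as $b\downarrow0$, so for some $b>0$ it is below $\varepsilon$ with positive probability. The number of points with $\xi>b$ is an independent, a.s. finite Poisson variable, and hence is zero with positive probability.

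*Harris inequality* ([10], Theorem 1.4). Call a measurable functional *increasing* if adding a point never decreases it. For a Poisson random measure with $\sigma$-finite intensity, any two square-integrable increasing functionals satisfy $\mathbb E[FF']\ge\mathbb E[F]\,\mathbb E[F']$. By truncation and monotone convergence, this extends to all nonnegative increasing functionals.

### A.2. Proofs of the results of Sections 2 and 3.

*Proof of Proposition 1.* Write $g=g_M$ and $u=\tilde h-g$, and set

$$
U=\prod_{i\in D:\,Z_i\in J_M}\Big(\mathbb I_{(Z_i>M)}+\frac{g(Z_i)}{w(Z_i)}\Big),\qquad V=\prod_{i\in D}(w\vee u)(Z_i).
$$

Since $u=0$ on $(0,M]$ and $g=w=0$ outside $J_M$, comparing factor by factor gives

$$
\mathbb I_{G_n(w)}V\le\prod_{i\in D}\tilde h(Z_i)\le UV.
$$

Both $\mathbb I_{G_n(w)}$ and $V$ are increasing. By the Harris inequality, the denominator of (2) is at least $\mathbb P_n^*(G_n(w))\,\mathbb E_n^*[V]$. In particular, the positive number $\mathbb E_n^*[V]$ is finite.

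On the other hand, $\mathbb I_AU$ depends only on $g$, and $V$ only on $u$. By independence, the numerator of (2) is at most $\mathbb E_n^*[\mathbb I_AU]\,\mathbb E_n^*[V]$. The factor $\mathbb E_n^*[V]$ cancels, leaving

$$
\Pi_n(A)\le\frac{\mathbb E_n^*[\mathbb I_AU]}{\mathbb P_n^*(G_n(w))}=\frac{\mathbb E[\mathbb I_AUe^{-\Lambda_n(g)}]}{c_n\,\mathbb P_n^*(G_n(w))}.
$$

For $t\in J_M$ with $t>M$, put $y=g(t)/w(t)$ and $b=(t-M)w(t)$. By (3), $\int_M^tg\ge by$, whence

$$
(1+y)e^{-\int_M^tg}\le\frac{1+y}{1+by}\le1\vee b^{-1}=q(t).
$$

Thus $Ue^{-\Lambda_n(g)}\le L_n^M(\tilde h)\prod_{i\in D}q(Z_i)$, and (4) follows. $\square$

*An auxiliary lemma.* Put $R(t)=P_0\{Z_1>t\}=S_0(t)S_c(t)$ and $\Lambda(h)=\int_0^\infty hR$. By the strong law of large numbers, $\Lambda_n(h)/n\to\Lambda(h)$ a.s.-$P_0$ for each fixed $h\ge0$. The uncensored observations have subdensity $h_0R$, so $\Lambda(h_0)\le1$. Condition (i) says that $\Lambda(1)<\infty$.

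LEMMA 4. *Assume* (i)–(iii) *and let $M,\varepsilon>0$. Set $M'=M+2\tau$ for the rectangular kernel and $M'=M$ otherwise.*

(a) *There is an integer $m\ge1$ such that, with $\phi(t)=(t\wedge1)^re^{-m(1+t)}$, the following event has positive probability:*

$$
B=\{g_{M'}\ge\phi\text{ on }J_M,\ \ \Lambda(g_{M'})<\varepsilon\}.
$$

(b) *For every $T\ge1$, the following event has positive probability:*

$$
B_T=\{g_T\ge h_0-1/T\text{ on }(0,T],\ \ \Lambda(g_T)<\Lambda(h_0)+\varepsilon\}.
$$

PROOF. (a) By (3), $\Lambda(g_{M'})\le\tilde H(M')+\tilde h(M')\Lambda(1)<\infty$ a.s. Hence $\mathbb P\{\Lambda(g_{M'})<\varepsilon\}>0$, by the fact on small values. By countable additivity, it now suffices to show that a.s. the first condition in $B$ holds for some $m$.

- For the OU kernel, $e^{\kappa t}g_M(t)$ is nondecreasing, and it exceeds $t^r$ near zero by (ii). The same holds for the DL kernel with $\kappa=0$.
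- For the exponential kernel, any one point $(v,x)$ of $\tilde N$ gives $g_M(t)\ge vx^{-1}e^{-t/x}$.
- For the rectangular kernel, $g_{M'}=\tilde h\ge\min_{0\le j\le M'/\tau}\tilde\mu((j\tau,(j+1)\tau))>0$ on $J_M$.

(b) Take $T'\ge T$ and $\delta\le1/T$. On the event in (iii) with parameters $T'$ and $\delta$, property (3) gives the first condition in $B_T$, and also

$$
\Lambda(g_T)\le\Lambda(h_0)+\delta\Lambda(1)+(h_0(T)+1)\int_{T'}^\infty R.
$$

For $T'$ large and $\delta$ small, that event is therefore contained in $B_T$. $\square$

*Proof of Theorem 2.* Let $A$ be the set in (5). Fix $M>s\vee1$ and $\varepsilon>0$, and take $\phi$ from Lemma 4. We apply Proposition 1 with

$$
w=\mathbb I_{J_M}\max\{\phi,\,(h_0-1/T)\mathbb I_{(0,T]}\},
$$

where $T\ge M$ is chosen below. Since $L_n^M(h_0)>0$ a.s.-$P_0$, the numerator of (4) can be written as $I_nQ_n$, with

$$
I_n=\mathbb E\Big[\mathbb I_A(\tilde h)\frac{L_n^M(\tilde h)}{L_n^M(h_0)}\Big],\qquad Q_n=L_n^M(h_0)\prod_{i\in D}q(Z_i).
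$$

We bound the denominator, $Q_n$ and $I_n$ in turn. All limits in $n$ hold a.s.-$P_0$.

*The denominator.* The event $G_n(w)$ is the intersection of two increasing events, one for each term of the maximum. These contain $B$ and $B_T$, respectively. By the Harris inequality and $c_n\le1$,

$$
c_n\mathbb P_n^*(G_n(w))\ge c_n\mathbb P_n^*(B)\cdot c_n\mathbb P_n^*(B_T)>0.
$$

Let $\bar g=\mathbb E[g_T\,|\,B_T]$, so that $\Lambda(\bar g)\le\Lambda(h_0)+\varepsilon$. Using the independence of $g_T$ and $\tilde h-g_T$, then $g_T\ge g_M$ and Jensen's inequality, we get

$$
c_n\mathbb P_n^*(B_T)=c_n\frac{\mathbb E[\mathbb I_{B_T}e^{-\Lambda_n(g_T)}]}{\mathbb E[e^{-\Lambda_n(g_T)}]}\ge\mathbb P(B_T)\,e^{-\Lambda_n(\bar g)}.
$$

The same computation applies to $B$ and $g_{M'}$, and there $\Lambda(\bar g)\le\varepsilon$. The strong law now gives

$$
\liminf_n\frac1n\log\big[c_n\mathbb P_n^*(G_n(w))\big]\ge-\Lambda(h_0)-2\varepsilon. \tag{6}
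$$

*The factor $Q_n$.* Let $\ell_T$ equal $\log^+(h_0/w)$ on $(0,M]$, $\log^+(1/w)$ on the rest of $J_M$, and zero elsewhere. Let $\psi_M(t)=\mathbb I_{(t>M)}\log^+\frac1{t-M}$. By the definition of $q$,

$$
\log Q_n\le\sum_{i=1}^n\big[\Delta_i\ell_T(Z_i)+\psi_M(Z_i)\big]-\Lambda_n(h_0\mathbb I_{(0,M]}).
$$

We estimate $E_0[\Delta_1\ell_T(Z_1)]=\int\ell_Th_0R$ as $T\to\infty$, noting that $w\to\phi\vee h_0$ on $J_M$.

- On $(0,M]$ we have $\ell_T\to0$. Since $h_0\le w+1$, also $h_0\ell_T\le(w+1)\log(1+1/w)\le1+\log(2/\phi)$, which is Lebesgue integrable there.
- On $(M,\infty)$ we have $\lim_Th_0\ell_T\le1$, because $x\log^+(1/x)\le1$. Also $\ell_T(t)\le m(1+t)$, which is integrable against $h_0R$ by (i).

By dominated convergence, we can fix $T$ with $\int\ell_Th_0R\le\int_M^\infty R+\varepsilon$. By the strong law,

$$
\limsup_n\frac1n\log Q_n\le\int_M^\infty R+\varepsilon+E_0[\psi_M(Z_1)]-\int_0^Mh_0R. \tag{7}
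$$

*The factor $I_n$.* Take $0<\theta<\eta S_c(s)$, and let $K_n$ be the event that the proportion of $Z_1,\dots,Z_n$ exceeding $s$ is within $\theta$ of $R(s)$. Almost surely, $K_n$ occurs for all large $n$. Under $h\in A$, this proportion has mean $S_h(s)S_c(s)$, which differs from $R(s)$ by more than $\eta S_c(s)$.

By Hoeffding's inequality [7], a binomial proportion deviates from its mean by at least $a>0$ in a given direction with probability at most $e^{-2na^2}$. Since $s<M$, the event $K_n$ depends only on the data censored at $M$. Writing $P_h$ for the law of the data under $h$, Fubini's theorem therefore gives

$$
E_0[\mathbb I_{K_n}I_n]\le\sup_{h\in A}P_h(K_n)\le e^{-2n(\eta S_c(s)-\theta)^2}.
$$

By Markov's inequality and the Borel–Cantelli lemma, $I_n$ is eventually at most $n^2$ times the right-hand side. Letting $\theta\downarrow0$ along a sequence,

$$
\limsup_n\frac1n\log I_n\le-2\eta^2S_c(s)^2. \tag{8}
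$$

*Conclusion.* Inserting (6)–(8) into (4) yields

$$
\limsup_n\frac1n\log\Pi_n(A)\le-2\eta^2S_c(s)^2+\int_M^\infty(1+h_0)R+E_0[\psi_M(Z_1)]+3\varepsilon.
$$

The integral tends to zero as $M\to\infty$. Moreover,

$$
\int_0^\infty E_0[\psi_M(Z_1)]\,dM\le\int_0^1\log(1/x)\,dx=1,
$$

so $E_0[\psi_M(Z_1)]\to0$ along some sequence $M\to\infty$. Letting $\varepsilon\downarrow0$ along with this sequence proves (5).

Convergence of survival functions to $S_0$ at all positive rationals implies weak convergence. Hence every weak neighborhood of $f_0$ contains a finite intersection of sets $\{h:|S_h(s)-S_0(s)|\le\eta\}$, and weak consistency follows from (5). $\square$

*Proof of Proposition 3.* Take the DL kernel and $\nu(dv,dx)=v^{-3/2}e^{-v}\,dv\,dx$. Then $\tilde h$ is an inverse Gaussian subordinator, $\mathbb E[\tilde H(t)]=\sqrt\pi\,t^2/2$, and $\tilde h(t)/t\to\sqrt\pi$ a.s. as $t\to\infty$. The bound

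$$
\mathbb P\{\tilde h(t)\le t^3\}\le e\,\mathbb E[e^{-\tilde h(t)/t^3}]=\exp\{1-2\sqrt\pi\,t(\sqrt{1+t^{-3}}-1)\}
$$

is summable along $t=2^{-j}$. By the Borel–Cantelli lemma and monotonicity, (ii) holds with $r=4$. The increments of $\tilde h$ are independent and have positive densities on $\mathbb R^+$. Prescribing them approximately on a fine grid gives (iii) for any continuous nondecreasing $h_0$ with $h_0(0)=0$.

We build such an $h_0$ recursively, starting from $h_0(t)=t$ on $[0,1]$. Given $h_0$ on $[0,j]$, put

$$
p_j=e^{-1}(1-e^{-1})S_0(j)S_c(j+1),\qquad b_j=\max\{2,\,h_0(j),\,e^{1/p_j}\}.
$$

Let $h_0$ rise linearly to $b_j$ on $[j,j+1/b_j]$ and stay at $b_j$ until $j+1$. Then $f_0$ is strictly positive and has moments of all orders, so all the hypotheses of Theorem 2 of [1] hold.

By construction, $P_0\{\Delta_1=1,\ j+1/b_j<Z_1\le j+1\}\ge p_j$. Hence

$$
E_0[\Delta_1\log^+h_0(Z_1)]\ge\sum_jp_j\log b_j=\infty,
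$$

while the negative part of $\Delta_1\log h_0(Z_1)$ has finite mean. The log-likelihood ratio of $h_0$ to $h$ for one observation is at least

$$
\Delta_1\log h_0(Z_1)-\log^+h(Z_1)-\int_0^{Z_1}h_0.
$$

The last term has mean $\Lambda(h_0)\le1$. The middle term is integrable for $\Pi$-almost every $h$, because $h$ grows linearly. The divergence is therefore infinite. $\square$
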